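\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ooh}{\tilde{\Oh}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\Mis}{\mathsf{Mis}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}

\title{Streaming dictionary matching with mismatches\\ in near-optimal space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dictionary matching with $k$ mismatches asks for all places where one of $d$ patterns matches a text with at most $k$ letters wrong. Gawrychowski and Starikovskaya gave a streaming algorithm with $\Ooh(kd\log^k d)$ space and $\Ooh(k\log^k d+\occ)$ time per letter, where $\occ$ is the number of occurrences reported. They also proved that $\Omega(kd)$ bits are necessary. We improve both upper bounds, and we match the lower bound up to polylogarithmic factors for every $k$. In the non-trivial range $k\le\log d$, let
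\[
L=\Big(\frac{c\log d}{k\log(2\log d/k)}\Big)^k,
\]
where $c$ is an absolute constant. For every $\tau\ge1$ we obtain $\Ooh(kd+dL/\tau)$ space and $\Ooh(\tau^3L+\tau^2\occ)$ time per letter. If an occurrence may be reported up to $d$ letters late, we obtain $\Ooh(kd)$ space and $\Ooh(L+\occ)$ amortised time simultaneously. The algorithms are randomised. They rest on a replacement for the $k$-errata tree with an asymptotically smaller base of the exponent in both space and time. We prove that this base is optimal up to a constant factor among structures that answer a query by a union of stored lists.
\end{abstract}

\section{Introduction}
The input of dictionary matching consists of $d$ patterns, each of length at most $n$, and a text in which the patterns are to be located. The exact version is solved by the automaton of Aho and Corasick~\cite{AC}. In \emph{dictionary matching with $k$ mismatches}, a substring of the text counts as an occurrence of a pattern if the Hamming distance between them is at most $k$. After each letter of the text we must list the patterns that have an occurrence ending there. We write $\occ$ for their number.

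When the dictionary can be kept in memory, the standard tool is the $k$-errata tree of Cole, Gottlieb, and Lewenstein~\cite{CGL}. It stores $\Oh(\log^k d)$ modified copies of each pattern and answers a look-up by $\Oh(\log^k d)$ searches. More precisely, for $k\le\log d$ both numbers are $(\Oh(\log d)/k)^k$. Later work, mostly phrased for text indexing, traded one resource for the other. Tsur~\cite{Tsur} reduced the time at the expense of space, and Chan et al.~\cite{CLSTW} did the opposite. Bibbens, Borevitz, and McCauley~\cite{BBM} recently used function inversion to divide the space by $\tau$, while multiplying the search time by $\tau^3$ and the time per occurrence by $\tau^2$. Kociumaka and Radoszewski~\cite{KR} saved one logarithmic factor in space with no loss in time. Cohen-Addad, Feuilloley, and Starikovskaya~\cite{CFS} gave conditional and pointer-machine lower bounds which indicate that some exponential dependence on $k$ is unavoidable.

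A streaming algorithm reads the text once and is charged for all the memory it keeps, including what it remembers about the patterns. The patterns are preprocessed in advance, and this phase is not charged. Porat and Porat~\cite{PP} showed that polylogarithmic space suffices to match one pattern exactly. Exact dictionary matching takes $\Ooh(d)$ space and $\Ooh(1)$ time per letter~\cite{CFPSS15,GP,GKP}.\footnote{Since $n$ is only an upper bound on the lengths, we assume $d\le n$. The notation $\Ooh$ suppresses factors polynomial in $\log n$, with exponents independent of $k$. Logarithms are binary.} For one pattern and $k$ mismatches, a line of work~\cite{PP,CFPSS16,GKP,CKP} led to $\Ooh(k)$ space and $\Ooh(\sqrt k)$ time. Running that algorithm for every pattern separately gives a baseline.

\begin{fact}[{\cite{CKP}, see~\cite[Corollary 1]{GS}}]\label{fct:naive}
Dictionary matching with $k$ mismatches has a streaming algorithm with $\Ooh(kd)$ space and $\Ooh(d\sqrt k)$ time per letter that is correct with high probability.
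\end{fact}

Gawrychowski and Starikovskaya~\cite{GS} removed the linear dependence on $d$ from the time. Their algorithm takes $\Ooh(k\log^k d+\occ)$ time per letter and $\Ooh(kd\log^k d)$ space, and to our knowledge it has not been improved. They also proved a lower bound of $\Omega(kd)$ bits, which their algorithm meets up to polylogarithmic factors when $k$ is constant.

\subsection{Our results}
For $k>\log d$, Fact~\ref{fct:naive} already has near-optimal space and is no slower than~\cite{GS}. We therefore consider $1\le k\le\log d$, and put
\begin{equation}\label{eq:L}
L=\Big(\frac{c\log d}{k\log(2\log d/k)}\Big)^k
\end{equation}
for a sufficiently large absolute constant $c$. Note that $L\le(c\log d/\log\log d)^k$ for $d>2$, and that $L=d^{o(1)}$ whenever $k=o(\log d)$. Our bounds hold for alphabets of polynomial size.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
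\hline
 & Space & Time per letter & Reporting\\
\hline
\cite{GS} & $\Ooh(kd\log^k d)$ & $\Ooh(k\log^k d+\occ)$ & immediate\\
Theorem~\ref{th:main}, $\tau=1$ & $\Ooh(dL)$ & $\Ooh(L+\occ)$ & immediate\\
Theorem~\ref{th:main}, $\tau=\lceil L\rceil$ & $\Ooh(kd)$ & $\Ooh(L^4+L^2\occ)$ & immediate\\
Theorem~\ref{th:delay} & $\Ooh(kd)$ & $\Ooh(L+\occ)$, amortised & within $d$ letters\\
\hline
\end{tabular}
\end{center}

The second row improves both bounds of~\cite{GS} by a factor of $(k\log(2\log d/k)/c)^k$, up to polylogarithmic factors. The gain thus concerns growing $k$. The part $k^k$ of this factor corresponds to the precise analysis of the errata tree quoted above. The part $\log^k(2\log d/k)$ comes from a new look-up structure (Section~\ref{sec:keys}). We know of no earlier structure, even a static one, that lowers the base of the exponent by more than a constant factor in both space and time. The last two rows match the space lower bound of~\cite{GS} up to polylogarithmic factors, with no restriction on $k$.

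The second ingredient is a reduction from the streaming problem to static look-ups among vectors with polylogarithmically many non-zero entries (Section~\ref{sec:reduction}). It has polylogarithmic overhead and does not use periodicity. Finally, in Section~\ref{sec:lower} we show that~\eqref{eq:L} is optimal, up to the value of $c$, for structures that answer a look-up by a union of stored lists.

We thus achieve any two of the following three properties: near-optimal space, time $\Ooh(L+\occ)$, and immediate reporting. We do not know whether all three can be achieved together. Our lower bound holds in a restricted model and does not exclude this.

\section{Preliminaries}
We use the word RAM with words of $\Theta(\log n)$ bits. Letters of the input are positive integers bounded by $n^{\Oh(1)}$. The text has length $n^{\Oh(1)}$ and does not depend on our random choices. An event holds \emph{with high probability} if it fails with probability at most $n^{-a}$, for a constant $a$ of our choice.

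If $L\ge d$, both of our theorems follow from Fact~\ref{fct:naive}. Hence in Sections~\ref{sec:keys} and~\ref{sec:algorithm} we assume $L<d$. Since $L\ge(c/2)^k$ and $c$ is large, this implies $\log d\ge64k$.

\subsection{Strings and sparse vectors}
Positions are numbered from $0$, and $X[0,e)$ is the prefix of $X$ of length $e$. For strings of possibly different lengths, let
\[
\Mis(X,Y)=\{p<\min(|X|,|Y|) : X[p]\ne Y[p]\}.
\]
A \emph{sparse vector} is a string of a fixed length $\Oh(n)$ over $\{0,1,\dots,n^{\Oh(1)}\}$ with at most $s=\Ooh(1)$ non-zero letters. We store it as the list of these letters and their positions. Two sparse vectors are \emph{close} if their Hamming distance is at most $k$. Collections of vectors may contain repetitions.

\subsection{Exact matching and function inversion}
Besides Fact~\ref{fct:naive}, we use two results as black boxes.

\begin{fact}[{\cite[Theorem 2]{GKP}, see also~\cite[Lemma 11.1]{CGKKP}}]\label{fct:exact}
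For a dictionary of $d'\le n^{\Oh(1)}$ patterns of length at most $n$, there is a streaming algorithm with $\Ooh(d')$ space and $\Ooh(1)$ worst-case time per letter that, after each letter, identifies the longest pattern that is a suffix of the text or states that there is none. It is correct with high probability.
\end{fact}

The next result is a variant of the function inversion scheme of Fiat and Naor~\cite{FN}.

\begin{fact}[{\cite[Theorem 5]{BBM}}]\label{fct:inversion}
Let $N\le n^{\Oh(1)}$ and $2\le\tau\le N$. Suppose that $G:\{1,\dots,N\}\to\{1,\dots,N-1\}$ can be evaluated in $\Ooh(1)$ time and that every value has at most $\tau$ preimages. There is a data structure of size $\Ooh(N/\tau)$ that lists all preimages of a given value in $\Ooh(\tau^3)$ time.
\end{fact}

\section{A key scheme for look-up with mismatches}\label{sec:keys}
In this section we assign \emph{keys} to sparse vectors so that close vectors share a key. The keys are not stored. Any one of them can be recomputed from a structure of near-linear size.

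\begin{lemma}\label{lm:keys}
Let $\V$ be a collection of at most $d(\log d+1)$ sparse vectors. There is a randomised data structure of size $\Ooh(d)$ that assigns a set of keys, of $\Ooh(1)$ words each, to every $P\in\V$ and to every sparse query vector $Q$. Call a triple consisting of $P$, $Q$, and a common key a \emph{collision}.
\begin{enumerate}
\item The keys are divided into $L_1$ totally ordered families, and a vector has at most $L_2$ keys in each family, where $L_1L_2=\Ooh(L)$. In $\Ooh(1)$ time we can compare two keys, and we can compute the $i$-th smallest key of a given vector in a given family or learn that it does not exist.
\item A query that is close to $r$ vectors of $\V$ takes part in $\Ooh(L+r)$ collisions.
\item Some collisions are \emph{accepted}, and acceptance can be tested in $\Ooh(1)$ time. A pair $(P,Q)$ that is not close has no accepted collision. A fixed close pair has exactly one with high probability.
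\end{enumerate}
\end{lemma}

As in the errata tree, a key is a copy of the vector with a few letters modified. Let
\[
\lambda=\lceil\log(\log d/k)\rceil\ge6.
\]
The errata tree pays a factor of about $2^\lambda$ per mismatch on each side, and we aim for $2^\lambda/\lambda$. We first split $\V$ into buckets according to a sample of positions, as in locality-sensitive hashing~\cite{IM}. Within a bucket, say that a letter of frequency $2^{-\ell}$ carries $\ell$ bits. A vector then typically carries $\Oh(\log d)$ bits in total, so it has only $\Oh(k2^\lambda/\lambda)$ letters of frequency below $2^{-\lambda}$. It may have more letters of higher frequency, but these can be guessed by the other side. A random rule decides who guesses.

The structure consists of $\Theta(\log n)$ independent \emph{trials}. We describe one of them. Let $m$ be the least power of two that is at least $s2^{\lambda+2}$. The trial draws the following objects independently, all hash values being uniform:
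\begin{itemize}
\item pairwise independent maps $\alpha$ and $\beta$ from positions and from letters, respectively, to binary strings;
\item $(k+2)$-wise independent maps $g_{x,r}$ from positions to $\{0,\dots,m-1\}$, for $x\ge1$ and $1\le r\le m$;
\item a uniform number $\rho\in\{0,\dots,m-1\}$;
\item a $2k$-wise independent map $\mu$ from (position, letter) pairs to $\{0,\dots,2^\lambda-1\}$.
\end{itemize}
In the analysis, the values of $\alpha$ and $\beta$ are infinite strings and $x$ is unbounded. The structure uses only their first $\Oh(k)$ bits and only $x\le64k$, so these objects occupy $\Ooh(1)$ words.

\subsection{Types}
We start by describing the mismatches of a pair coarsely, in $\Oh(k)$ bits. The \emph{seed} of a position $p$ is the least $x$ such that $g_{x,r}(p)\ne0$ for all $r$. Let $k_0=\lceil\log k\rceil$.

\begin{definition}
A \emph{type} is a set of $j\le k$ triples $(u_i,x_i,v_i)$, where $u_i$ is a binary string of length at least $k_0$, $x_i$ is a positive integer, and $v_i$ is a non-empty binary string, such that:
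\begin{enumerate}
\item no $u_i$ is a prefix of another;
\item if $|u_i|>k_0$, then $u_i$ without its last bit is a prefix of some $u_{i'}$ with $i'\ne i$;
\item $\sum_i(|u_i|-k_0+x_i+|v_i|)\le64k$.
\end{enumerate}
\emph{Zone} $i$ consists of the positions $p$ such that $\alpha(p)$ starts with $u_i$. A position of zone $i$ is \emph{eligible} if its seed is $x_i$. In zone $i$, a letter $a$ is \emph{left} if $\beta(a)$ starts with $v_i$, and \emph{right} if $\beta(a)$ starts with $v_i$ with its last bit flipped.

A pair $(P,Q)$ \emph{fits} the type if it has exactly one mismatch in each zone and none elsewhere, and every mismatch is at an eligible position where $P$ has a left letter and $Q$ has a right letter.
\end{definition}

\begin{lemma}\label{lm:types}
The number $K$ of types is $2^{\Oh(k)}$. A pair fits at most one type, and only if it is close. A fixed close pair fits a type with probability at least $7/8$.
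\end{lemma}
\begin{proof}
Sort the triples by $u_i$. The length-$k_0$ prefixes of the $u_i$ form a multiset of at most $k$ elements from a set of size less than $2k$, which leaves at most $8^k$ possibilities. With the $x_i$ in unary, the rest of the type can be written with at most $64k$ bits and $3k$ separators. This bounds $K$.

Suppose that $(P,Q)$ fits a type, and let $p_i$ be the mismatch in zone $i$. The pair is close as $j\le k$. By the first two conditions, $u_i$ is the shortest prefix of $\alpha(p_i)$ of length at least $k_0$ that is a prefix of no other $\alpha(p_{i'})$. Moreover, $x_i$ is the seed of $p_i$, and $v_i$ is the shortest prefix of $\beta(P[p_i])$ that is not a prefix of $\beta(Q[p_i])$. So the type is unique.

Conversely, for a close pair these rules give triples that satisfy the first two conditions. For $y\ge0$ we have $\Pr[|u_i|-k_0>y]\le k2^{-k_0-y}\le2^{-y}$, so $\E[|u_i|-k_0]\le2$. Also $\E[x_i]=(1-1/m)^{-m}\le4$ and $\E[|v_i|]=2$. By Markov's inequality, the third condition fails with probability at most $1/8$.
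\end{proof}

As $c$ is large, $K^2\le L<d$. In particular, we can store the list of all types.

\subsection{Buckets}
Fix a type. A position $p$ of zone $i$ is \emph{sampled in round $r$} if $g_{x_i,r}(p)=0$. Eligible positions are never sampled. The \emph{trace} of a vector $X$ is obtained by setting to zero every position that lies in a zone and is not sampled in any of the rounds $1,\dots,\rho$. The \emph{bucket} of $X$ consists of the vectors of $\V$ with the same trace as $X$. Two vectors that fit the type have the same trace. A bucket is \emph{large} if it has more than $K$ vectors, and \emph{small} otherwise.

In a non-empty bucket, let $f(p,a)$ be the fraction of vectors that have the letter $a$ at position $p$. Define
\[
h(p,a)=\begin{cases}0&\text{if } f(p,a)>1-2^{-\lambda},\\ \min\{\lambda,\log(1/f(p,a))\}&\text{otherwise,}\end{cases}
\qquad W(X)=\sum_p h(p,X[p]).
\]
By sparsity, at most $s2^\lambda$ positions have $f(p,0)\le1-2^{-\lambda}$, and at most $s2^\lambda$ pairs $(p,a)$ with $a\ne0$ have $f(p,a)>2^{-\lambda}$. These $\Ooh(1)$ frequencies determine $h$. It also follows that $W(X)$ has at most $s+s2^\lambda\le m/2$ non-zero terms.

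For every large bucket of every type, we store these frequencies in a search tree indexed by the type and the trace. A type has at most $|\V|/K$ large buckets, so the total space is $\Ooh(d)$. Nothing is stored for small buckets.

The next proof is a pointwise form of the entropy argument used in correlation rounding~\cite{RT}.

\begin{lemma}\label{lm:information}
Fix $P\in\V$ and a query $Q$ close to $P$. Conditioned on $(P,Q)$ fitting a type, with probability at least $7/8$ we have $W(P),W(Q)\le33k2^\lambda$ in their common bucket for that type.
\end{lemma}
\begin{proof}
Let $M=\Mis(P,Q)$. Condition on $\alpha$, $\beta$, and the values of all $g_{x,r}$ on $M$. This determines the type. The rounds remain independent. In each round, the zone positions outside $M$ are sampled pairwise independently with probability $1/m$.

Let $\B_r\ni P$ be the bucket that $P$ would have for $\rho=r$. Let $h_r$ be its function $h$, and let $W_r=\sum_{p\notin M}h_r(p,P[p])$. Fix the first $r$ rounds. At most $m/2$ positions contribute to $W_r$, and all of them lie in zones. Each of them is the only contributing position sampled in round $r+1$ with probability at least $1/m-(m/2)/m^2=1/(2m)$. If $p$ is sampled, then $|\B_{r+1}|\le2^{-h_r(p,P[p])}|\B_r|$. Therefore
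\[
\E\big[\log|\B_r|-\log|\B_{r+1}|\big]\ge\E[W_r]/(2m).
\]
Summing over $0\le r<m$ gives $\E[W_\rho]\le2\log|\V|\le4\log d\le4k2^\lambda$. So $W_\rho\le32k2^\lambda$ with probability at least $7/8$. The vectors $P$ and $Q$ agree outside $M$, and the positions of $M$ add at most $k\lambda\le k2^\lambda$ to either sum.
\end{proof}

\subsection{Edits and keys}
Fix a type and a large bucket. The following notions refer to a letter $a$ at a position $p$, and we omit $p$ from the notation.

The \emph{level} of $a$ is $\ell(a)=\lfloor h(a)\rfloor$. A letter has level $0$ exactly when $f(a)>1/2$, so a position has at most one such letter. If $\ell(a)<\lambda$, then $f(a)>2^{-\ell(a)-1}\ge2^{-\lambda}$. Let $\hat\ell(a)$ be the largest power of two not exceeding $1+\ell(a)$. A letter with $1\le\ell(a)<\lambda$ is \emph{marked} if $\hat\ell(a)$ divides $\mu(p,a)$, which happens with probability $1/\hat\ell(a)\le1/2$. No other letter is marked. The \emph{rank} of a letter is $2$ if it is marked, $1$ if it has level $0$, and $0$ otherwise.

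There are two kinds of \emph{edits}, each with a positive integer cost.
\begin{itemize}
\item A \emph{substitution} replaces $a$ by a letter $b$ of higher rank. It costs $\lambda-\log\hat\ell(a)+\ell(b)$.
\item An \emph{erasure} replaces a letter $a$ of rank $0$ or $2$ by a new symbol $*_0$ or $*_2$, respectively. It costs $\lambda-\log\hat\ell(a)$.
\end{itemize}
A vector may spend at most $B=k(\lambda-\log\lambda)+35k+4\lambda$ on edits.

\begin{lemma}\label{lm:count}
If $W(X)\le33k2^\lambda$, then $X$ has at most $L_2:=2^Be^{198k}$ sets of edits of total cost at most $B$.
\end{lemma}
\begin{proof}
We claim that the sum of $2^{-\mathrm{cost}}$ over all edits of a letter $a$ is at most $6h(a)2^{-\lambda}$. Every target $b$ of a substitution has $\ell(b)<\lambda$, and hence $2^{-\ell(b)}<2f(b)$. If $\ell(a)\ge1$, the sum is at most $2^{-\lambda}(1+\ell(a))(1+2)\le6h(a)2^{-\lambda}$. If $\ell(a)=0$ and $h(a)>0$, there is no erasure, and the sum is at most $2^{-\lambda}\cdot2(1-f(a))\le2h(a)2^{-\lambda}$. If $h(a)=0$, all other letters have level $\lambda$, so $a$ has no edits.

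Consequently, the sum of $2^{-\mathrm{cost}}$ over all edits of $X$ is at most $198k$. The number of sets of cost at most $B$ is at most
\[
\sum_{E}2^{B-\mathrm{cost}(E)}\le2^B\prod_{\text{edits }\eta}\big(1+2^{-\mathrm{cost}(\eta)}\big)\le2^Be^{198k},
\]
where $E$ ranges over the sets of edits of $X$.
\end{proof}

\paragraph{Keys.} Let $X$ be a vector of $\V$ or a query. Each key of $X$ carries the number of the trial and a type. For a type with $j$ zones, the keys are as follows.

If the bucket of $X$ is small, then $X$ has one key, its trace. If the bucket is large and $W(X)>33k2^\lambda$, then $X$ has no keys. Otherwise, its keys are pairs $(\chi,Y)$, where $\chi\in\{\mathsf L,\mathsf R,*\}^j$ and $Y$ is an edited copy of $X$. A vector of $\V$ receives all such pairs in which $Y$ is obtained, at total cost at most $B$, by exactly the following edits at eligible positions:
\begin{itemize}
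\item one substitution of a left letter by a right letter in each zone $i$ with $\chi_i=\mathsf L$;
\item one erasure of a left letter in each zone $i$ with $\chi_i=*$.
\end{itemize}
The rule for a query is the same, with left and right exchanged and with $\mathsf R$ in place of $\mathsf L$.

Suppose that $(P,Q)$ fits the type. The \emph{forced edits} of the pair are defined at each mismatch. If the two letters have different ranks, the one of lower rank is substituted by the other. If they have equal ranks, which must then be $0$ or $2$, both are erased.

\begin{lemma}\label{lm:forced}
The vectors $P\in\V$ and $Q$ share a key $(\chi,Y)$ of a given type if and only if they fit the type, their bucket is large, $W(P),W(Q)\le33k2^\lambda$, and the forced edits cost at most $B$ for each of them. In that case the shared key is unique.
\end{lemma}
\begin{proof}
Suppose that they share $(\chi,Y)$. Edits at eligible positions do not change the trace, so $P$ and $Q$ have the same bucket and use the same ranks. They agree outside the zones. If $\chi_i=\mathsf L$, then $Y$ equals $Q$ on zone $i$. So the only mismatch in this zone is the position edited by $P$, where $P$ has a left letter and $Q$ has a right letter of higher rank. The case $\chi_i=\mathsf R$ is symmetric. If $\chi_i=*$, both vectors erased the same position and agree on the rest of the zone. The erased letters have equal ranks, and they differ because one is left and the other is right. Hence the pair fits the type and the edits are the forced ones, which determine $\chi$ and $Y$. Conversely, under the stated conditions the forced edits produce a common key.
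\end{proof}

The next lemma is where the factor $\lambda^k$ is saved.

\begin{lemma}\label{lm:cost}
Fix all random choices except $\mu$. Suppose that $(P,Q)$ fits a type and that their bucket is large. With probability at least $3/4$, the forced edits cost at most $B$ for each of the two vectors.
\end{lemma}
\begin{proof}
By symmetry, it suffices to show that the cost for $P$ exceeds $B$ with probability at most $1/8$. For $p\in M=\Mis(P,Q)$, write $a_p=P[p]$, $b_p=Q[p]$, and $z_p=\lambda/\hat\ell(a_p)$. Let $M'=\{p\in M:\ell(a_p)<\lambda\}$ and $z=\sum_{p\in M'}z_p$. The marks of the at most $2k$ letters involved are independent.

Let $Z_p$ indicate that $a_p$ has higher rank than $b_p$, in which case $P$ pays nothing at $p$. If $\ell(a_p)=0$, this happens whenever $b_p$ is unmarked. If $1\le\ell(a_p)<\lambda$, it happens whenever $a_p$ is marked and $b_p$ is not. In both cases $\E[Z_p]\ge1/(2\hat\ell(a_p))$. So $Z=\sum_{p\in M}Z_p$ satisfies $\E[Z]\ge z/(2\lambda)$. By Chebyshev's inequality,
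\[
\Pr\big[Z<\E[Z]/2-8\big]\le\frac{\E[Z]}{(\E[Z]/2+8)^2}\le\frac1{16}.
\]
Let $V$ be the sum of $\ell(b_p)$ over the marked letters $b_p$. As $\ell(b_p)/\hat\ell(b_p)<2$, we have $\E[V]\le2k$, so $V>32k$ with probability at most $1/16$. Assume that neither bad event occurs. Then $\lambda Z/2\ge z/8-4\lambda$.

An unmarked target of a substitution has level $0$. Also, $\lambda-\log\hat\ell(a_p)\ge\lambda/2$ because $\lambda\ge6$. The cost for $P$ is therefore at most
\[
\sum_{p\in M}(1-Z_p)\big(\lambda-\log\hat\ell(a_p)\big)+V\le k(\lambda-\log\lambda)+\sum_{p\in M}\log z_p-\frac{\lambda Z}{2}+V.
\]
We have $\log y\le3+y/8$ for all $y>0$, and $z_p<2$ for $p\notin M'$. Hence $\sum_{p\in M}\log z_p\le3k+z/8$. The terms $z/8$ cancel, and the cost is at most $k(\lambda-\log\lambda)+35k+4\lambda=B$.
\end{proof}

\subsection{Proof of Lemma~\ref{lm:keys}}
We store $\V$, the list of types and, for each trial, the hash functions and the frequencies of the large buckets. This takes $\Ooh(d)$ space.

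A family is specified by a trial, a type, and either a string $\chi$ or a flag denoting small buckets. Thus $L_1=\Oh(3^kK\log n)$. Since $2^\lambda\le2\log d/k$ and $\lambda\ge\frac12\log(2\log d/k)$, for large $c$ we get
\[
L_1L_2=\Oh(\log n)\cdot2^{4\lambda}\cdot2^{\Oh(k)}(2^\lambda/\lambda)^k=\Ooh(L).
\]
Sort the positions by the stored bits of $\alpha$, breaking ties by position, so that the zones become intervals. Order each family lexicographically with respect to this order of positions.

To compute the $i$-th key of $X$ in a family, we compute the trace of $X$ and search for it among the large buckets. The case of a small bucket is immediate. In a large bucket we first test the bound on $W(X)$. This can be done exactly, since $2^{W(X)}$ is a product of $\Ooh(1)$ rational numbers. Only positions with $h(p,X[p])>0$ have edits, and each has at most $2^\lambda+1$ of them. We list the permitted edits in each zone and sort them by the resulting vector. A key is a choice of one edit from each relevant list, of total cost at most $B=\Ooh(1)$. Dynamic programming counts the ways to complete such a choice, for every zone and every remaining budget. With these counts we select the $i$-th key zone by zone in $\Ooh(1)$ time. This proves the first item.

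In one trial, a query has at most $K$ small-bucket collisions per type, and so at most $K^2\le L$ in total. By Lemmas~\ref{lm:types} and~\ref{lm:forced}, it has at most one further collision with each close vector and none with the other vectors. This proves the second item.

Say that a trial \emph{detects} a pair if the pair shares a key of a type that it fits. There is at most one such key per trial. Given the pair, we can test detection in $\Ooh(1)$ time: we compute its type as in Lemma~\ref{lm:types}, look up its bucket and, if the bucket is large, check the conditions of Lemma~\ref{lm:forced}. We accept a collision if the pair fits the type of the key and no earlier trial detects the pair.

A pair that fits a type and has a small bucket is always detected. Hence, by Lemmas~\ref{lm:types}, \ref{lm:information}, \ref{lm:forced}, and~\ref{lm:cost}, a trial fails to detect a close pair with probability at most $1/8+1/8+1/4=1/2$. The trials are independent, and the third item follows.\qed

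\section{Algorithm}\label{sec:algorithm}
We can now state the main results. In both theorems, $1\le k\le\log d$ and $L$ is given by~\eqref{eq:L}. With high probability, correctness and the time bounds hold throughout the text.

\begin{theorem}\label{th:main}
For every integer $\tau\ge1$, dictionary matching with $k$ mismatches has a randomised streaming algorithm that uses $\Ooh(kd+dL/\tau)$ space. It processes every letter in $\Ooh(\tau^3L+\tau^2\occ)$ time, and reports the $\occ$ occurrences ending at this letter before it reads the next one.
\end{theorem}

\begin{theorem}\label{th:delay}
Divide the text into blocks of $d$ letters. Dictionary matching with $k$ mismatches has a randomised streaming algorithm that uses $\Ooh(kd)$ space and, at the end of each block, reports the occurrences ending in this block. It spends $\Ooh(dL)$ time per block and $\Ooh(1)$ additional time per occurrence.
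\end{theorem}

\subsection{Outline of the algorithm}
Let $S$ be the reverse of the text read so far. From now on the patterns are reversed as well. Thus a pattern $R$ \emph{occurs} at the current letter if $|R|\le|S|$ and $|\Mis(R,S)|\le k$.

We first use exact matching on a sample of positions to find candidate patterns, which are within polylogarithmic distance of $S$. There may be too many candidates to list. However, they fall into a few precomputed groups, and the patterns of a group are nearly equal to prefixes of one reference string. Relative to the reference, both the patterns and the text are sparse vectors, so Lemma~\ref{lm:keys} applies. Section~\ref{sec:tools} provides access to the text, Section~\ref{sec:reduction} gives the reduction, and Sections~\ref{sec:online} and~\ref{sec:batch} give two ways of finding the collisions.

\subsection{Tools}\label{sec:tools}
Let $\nu=\lceil\log n\rceil$ and $D=\gamma k\nu$ for a large integer constant $\gamma$. Let $\Pi$ be the set of the first $4D\nu$ primes. All these numbers are $\Ooh(1)$. Two distinct positions smaller than $n$ are congruent modulo fewer than $\nu$ primes, because the product of any $\nu$ distinct primes is at least $n$.

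A \emph{modulus} is a prime of $\Pi$ or a product of two distinct primes of $\Pi$. A \emph{class} is a set $A=\{a,a+q,a+2q,\dots\}$, where $q$ is a modulus and $0\le a<q$. There are $\Ooh(1)$ classes. We write $X_A$ for the subsequence of $X$ at the positions of $A$. Locating mismatches through such classes is an idea of Porat and Porat~\cite{PP}, developed further in~\cite{CFPSS16}.

\subsubsection{Tool: Comparing residue classes}
For a modulus $q$, let $\mathcal D_q$ consist of the empty string and the strings $R_A$, over all patterns $R$ and all classes $A$ modulo $q$. For a class $A$ modulo $q$, let $U_A$ be the longest string of $\mathcal D_q$ that is a prefix of $S_A$.

\begin{lemma}\label{lm:classes}
With $\Ooh(d)$ space and $\Ooh(1)$ time per letter, we can answer the following query in $\Ooh(1)$ time, correctly with high probability. Given a pattern $R$ and a class $A$, return $|U_A|$ and the first mismatch of $R_A$ and $U_A$ together with both letters, or state that one of the two strings is a prefix of the other.
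\end{lemma}
\begin{proof}
For each modulus $q$, split the text into $q$ substreams by position modulo $q$. On each substream, run the algorithm of Fact~\ref{fct:exact} for the reverses of the non-empty strings of $\mathcal D_q$, and remember its latest answer. At any moment, $S_A$ is the reverse of one of these substreams, so we know which string $U_A$ is.

We also store the compact trie of $\mathcal D_q$ with the string depths of its nodes, only the first letter of each edge, and the node of each string. A lowest common ancestor query in this trie gives the answer. The bounds follow from $|\mathcal D_q|\le qd+1$ and $q=\Ooh(1)$.
\end{proof}

If $|R|\le|S|$, then $A$ is disjoint from $\Mis(R,S)$ exactly when $R_A$ is a prefix of $U_A$. Lemma~\ref{lm:classes} lets us test this.

\subsubsection{Tool: Recovering the text near a pattern}
We may be unable to recover every letter of the text, but we can recover those that matter. Let ${?}$ be a new letter.

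\begin{lemma}\label{lm:recover}
Let $R$ be a pattern with $|R|\le|S|$ and $|\Mis(R,S)|<D$. In $\Ooh(1)$ time we can compute a string $\tilde S$, represented by its fewer than $D$ differences from $R$, such that:
\begin{enumerate}
\item $\tilde S$ is obtained from $S[0,|R|)$ by replacing some letters with ${?}$;
\item $\Mis(R',\tilde S)=\Mis(R',S)$ for every occurring pattern $R'$ with $|R'|\le|R|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first compute $M=\Mis(R,S)$. Let $A$ be a class modulo $q\in\Pi$. It contains exactly one element of $M$ if and only if, for every $q'\in\Pi\setminus\{q\}$, exactly one of its subclasses modulo $qq'$ meets $M$. Indeed, two distinct positions are separated by some $q'$. When $A$ passes this test, the subclasses determine the position by the Chinese remainder theorem. Since $|\Pi|>D\nu$, every element of $M$ is alone in its class for some $q\in\Pi$, and so it is found.

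For each $p\in M$, we inspect all classes $A\ni p$ of prime modulus. If in one of them the first mismatch of $R_A$ and $U_A$ corresponds to $p$, we learn $S[p]$ and put $\tilde S[p]=S[p]$. Otherwise we put $\tilde S[p]={?}$. Outside $M$, the string $\tilde S$ equals $R$.

For the second item, let $p\in M$ satisfy $p<|R'|$ and $R'[p]=S[p]$. We must show that $S[p]$ is learnt. Since $|\Pi|>(D+k)\nu$, some class $A\ni p$ of prime modulus contains no other element of $M\cup\Mis(R',S)$. Then $R'_A$ is a prefix of $S_A$, so $U_A$ is at least as long as $R'_A$ and covers $p$. The first mismatch of $R_A$ and $U_A$ therefore corresponds to $p$.
\end{proof}

\subsection{Reduction to sparse vectors}\label{sec:reduction}
\begin{lemma}\label{lm:reduction}
The dictionary can be preprocessed into $\Oh(\log n)$ collections, each of at most $d(\log d+1)$ sparse vectors labelled by patterns, for which there is a streaming algorithm with the following properties. It uses $\Ooh(d)$ space and $\Ooh(1)$ time per letter. After each letter it produces $\Ooh(1)$ sparse queries, each addressed to one collection. Call a query together with a close vector of its collection a \emph{hit}. With high probability, at every letter:
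\begin{enumerate}
\item every hit is labelled by an occurring pattern, and every occurring pattern labels $\Oh(\log n)$ hits;
\item every occurring pattern labels exactly one \emph{primary} hit, and this property can be tested from the hit in $\Ooh(1)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
We draw $\Theta(\log n)$ independent \emph{masks}. A mask is a union of classes, in which each class of prime modulus is chosen independently with probability $1/(2k|\Pi|)$.

A set of at most $k$ positions meets at most $k|\Pi|$ such classes, so it avoids the mask with probability at least $1/2$. In a set of $D$ positions smaller than $n$, each position is alone in its class for at least $|\Pi|-D\nu\ge|\Pi|/2$ primes. Such a set meets at least $D|\Pi|/2$ classes and avoids the mask with probability at most $e^{-D/(4k)}=e^{-\gamma\nu/4}$. By a union bound, we may assume the following at all times. For each occurring pattern $R$, some mask avoids $\Mis(R,S)$. Moreover, for all patterns $R$ and $R'$, if $\Mis(R,S)$ or $\Mis(R,R')$ avoids a mask, then it has fewer than $D$ elements.

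Each mask gives one collection. Fix a mask, and let $\bar X$ be the string $X$ with all letters outside the mask replaced by $0$. A pattern $R$ is a \emph{candidate} if $\bar R$ is a prefix of $\bar S$.

\medskip\noindent\emph{The collection.}
Build the compact trie of the strings $\bar R$, and keep only its shape, its string depths, and the node of each pattern. Decompose it into heavy paths, so that a path from the root meets $\Oh(\log d)$ of them. For each heavy path, list the patterns located on it by increasing length. The last pattern $C$ of a non-empty list is its \emph{reference}. For every $R$ on the list, $\bar R$ is a prefix of $\bar C$, so $|\Mis(R,C)|<D$. We store these mismatches with both letters.

A \emph{group} is a dyadic interval of a list, and each group has its own positive identifier. For each group and each pattern $R$ in it, we create a vector of length $n+k+1$ labelled by $R$. It holds $R[p]$ at every $p\in\Mis(R,C)$, the identifier of the group at the last $k+1$ positions, and zeros elsewhere. A pattern belongs to at most $\log d+1$ groups.

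\medskip\noindent\emph{Finding the candidates.}
For a chosen class $A=\{a,a+q,\dots\}$, the first position not covered by $U_A$ is $a+q|U_A|$. Let $e$ be the minimum of these positions and of $|S|$. If $R$ is a candidate, then $R_A$ is a prefix of $U_A$ for every chosen class, so $|R|\le e$. The candidates are thus the patterns $R$ such that $\bar R$ is a prefix of $\bar S[0,e)$.

By applying Lemma~\ref{lm:classes} to all chosen classes and taking the earliest mismatch before $e$, we can compare $\bar S[0,e)$ with any $\bar R$ lexicographically and find the length of their longest common prefix. A binary search over the patterns sorted by $\bar R$ then finds a pattern $R^*$ for which this length $e'$ is largest. The candidates are the patterns located on the path from the root to $\bar R^*$ at string depth at most $e'$. They form prefixes of $\Oh(\log d)$ lists, and we find these prefixes by binary search.

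\medskip\noindent\emph{The queries.}
Consider one of these prefixes, with last pattern $R$, and let $C$ be the reference of its list. As $R$ is a candidate, $|\Mis(R,S)|<D$, and Lemma~\ref{lm:recover} gives a string $\tilde S$. By the two items of that lemma, a pattern $R'$ of the prefix occurs if and only if $|\Mis(R',\tilde S)|\le k$.

From the differences between $\tilde S$ and $R$, and between $R$ and $C$, we compute $J=\Mis(\tilde S,C)$ and the letters of $\tilde S$ on $J$. Note that $|J|<2D$. We cut the prefix into at most $2D$ intervals on which the set $\{p\in J:p<|R'|\}$ is the same for all patterns $R'$. We then cut each interval into $\Oh(\log d)$ groups and issue one query per group. The query holds $\tilde S[p]$ at the positions $p$ of this common set, the identifier of the group at the last $k+1$ positions, and zeros elsewhere. All our vectors are sparse with $s=2D+k+1$.

The query is not close to any vector of another group. Its set of mismatches with the vector of a pattern $R'$ of its own group is exactly $\Mis(R',\tilde S)$. So the mask gives one hit for each occurring candidate and no other hits. A hit reveals $\Mis(R',S)$. We call it primary if no earlier mask avoids this set. Both items follow.
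\end{proof}

We apply Lemma~\ref{lm:keys} to each collection, with fresh randomness. There are $n^{\Oh(1)}$ queries in total, so with high probability every hit has exactly one accepted collision. It remains to enumerate the collisions and to report those that are accepted and belong to primary hits. The queries issued at one letter have $\Ooh(L)$ keys and $\Ooh(L+\occ)$ collisions.

\subsection{Immediate reporting}\label{sec:online}
Following Bibbens, Borevitz, and McCauley~\cite{BBM}, we store a thinned-out index and recover the rest by function inversion.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume $\tau^3L<d$, as otherwise Fact~\ref{fct:naive} suffices. Fix a collection. An \emph{entry} is a triple consisting of a vector of the collection, a family, and an index $i\le L_2$. Its key is the $i$-th key of the vector in the family, or a dummy value if there is none. There are $N=\Ooh(dL)$ entries, and the key of an entry can be computed in $\Ooh(1)$ time. By adding dummy entries we can ensure that $N\ge\tau$.

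Sort the entries by key, breaking ties by entry, and cut the sorted sequence into segments of $\tau$ entries (the last may be shorter). We store the first entry of each segment. For $\tau=1$ this is the whole sequence. For $\tau\ge2$, let $G$ map an entry to the number of its segment. We can evaluate $G$ in $\Ooh(1)$ time by binary search, and every value has at most $\tau$ preimages. By Fact~\ref{fct:inversion}, with $\Ooh(dL/\tau)$ space we can list any segment in $\Ooh(\tau^3)$ time. The working memory for this is $\Ooh(\tau^3)=\Ooh(d)$.

If $r$ entries have a given key, they lie in $\Oh(1+r/\tau)$ consecutive segments, which we locate by binary search. So we can list these entries in $\Ooh(\tau^3+\tau^2r)$ time. Summing over the keys of the queries issued at one letter gives
\[
\Ooh\big(\tau^3L+\tau^2(L+\occ)\big)=\Ooh(\tau^3L+\tau^2\occ).\qedhere
\]
\end{proof}

\subsection{Reporting with a delay}\label{sec:batch}
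With a delay, no index is needed. Every vector can generate its keys in sorted order, so we can merge these sequences in small space, as in the algorithm of Schroeppel and Shamir~\cite{SS}.

\begin{proof}[Proof of Theorem~\ref{th:delay}]
While reading a block, we store its $\Ooh(d)$ queries together with their positions in the text. At the end of the block we process each collection and each family separately.

We keep a heap with one element for every vector of the collection and every query addressed to it. The element holds the smallest key of that vector in the family that has not been processed yet. In one step, we extract all elements with the minimum key, and enumerate all pairs of an extracted collection vector and an extracted query. We then reinsert each extracted vector with its next key, if it has one.

The heap occupies $\Ooh(d)$ space, and every collision is enumerated exactly once. Over all families there are $\Ooh(dL_1L_2)=\Ooh(dL)$ heap operations. The number of collisions is $\Ooh(dL)$ plus $\Ooh(1)$ per occurrence.
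\end{proof}

\section{Lower bound for list schemes}\label{sec:lower}
We finally show that the base of the exponent in~\eqref{eq:L} cannot be lowered by a better choice of keys. Consider a dictionary of $d$ strings of equal length. A \emph{$(\Lambda_1,\Lambda_2)$-list scheme} is a set of lists of dictionary strings, of total length at most $d\Lambda_1$, with the following property: for every query, the set of dictionary strings within distance $k$ is a union of at most $\Lambda_2$ lists. Finding these lists is free.

The errata tree gives such a scheme, with the lists stored at its nodes. On the dictionary below, the construction of Section~\ref{sec:keys} gives a scheme with $\Lambda_1,\Lambda_2=\Ooh(L)$. It has one list for every key $(\chi,Y)$, and uses singleton lists for the small buckets. (If $L\ge d$, singletons alone suffice.)

\begin{theorem}\label{th:lower}
Let $k\ge1$ and $q\ge2$. Let both the dictionary and the set of queries be $\{1,\dots,q\}^{kq}$, so that $d=q^{kq}$. Every $(\Lambda_1,\Lambda_2)$-list scheme has $\sqrt{\Lambda_1\Lambda_2}\ge L/2^{\Oh(k)}$.
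\end{theorem}

We need an estimate for the Shannon entropy $H$.

\begin{lemma}\label{lm:entropy}
If $X$ and $Y$ are independent random elements of $\{1,\dots,q\}$ and $\delta=\Pr[X\ne Y]$, then $H(X)+H(Y)\le2\delta\log q+\Oh(\delta+1/q)$.
\end{lemma}
\begin{proof}
The case $\delta=0$ is trivial. Let $1-a$ and $1-b$ be the largest probabilities of a value of $X$ and of $Y$. The probability $1-\delta$ that $X=Y$ is at most each of $1-a$, $1-b$, and, by the rearrangement inequality, $(1-a)(1-b)+ab$. Hence $a,b\le\delta$ and $a+b\le\delta+2\delta^2$. So $a+b\le\delta(1+\theta)$, where $\theta=\min\{1,2\delta\}$.

We have $H(X)\le a\log(eq/a)$ and $H(Y)\le b\log(eq/b)$. The function $y\log(eq/y)$ is concave and increasing on $[0,1]$. Therefore
\begin{align*}
H(X)+H(Y)&\le\delta(1+\theta)\log(2eq/\delta)\\
&=2\delta\log q+(1-\theta)\,\delta\log\frac1{q\delta}+2\delta\,\theta\log\frac1\delta+\Oh(\delta).
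\end{align*}
Since $y\log(1/y)\le1$ for all $y>0$, the second term is at most $1/q$ and the third is at most $4\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
For a non-empty list $\mathcal A$ that is used by some query, let $\mathcal Q_{\mathcal A}$ be the set of queries that use it. Draw $X\in\mathcal A$ and $Y\in\mathcal Q_{\mathcal A}$ uniformly and independently. They are always within distance $k$, so $\sum_p\Pr[X[p]\ne Y[p]]\le k$. By subadditivity of entropy and Lemma~\ref{lm:entropy}, applied to each of the $kq$ positions,
\[
\log\big(|\mathcal A|\,|\mathcal Q_{\mathcal A}|\big)\le2k\log q+\Oh(k).
\]
Thus $|\mathcal A|\,|\mathcal Q_{\mathcal A}|\le(c_0q)^{2k}$ for an absolute constant $c_0$.

Every query is within distance $k$ of at least $\binom{kq}{k}(q-1)^k\ge(q^2/2)^k$ dictionary strings, and all these pairs must be covered. We also have $\sum|\mathcal A|\le d\Lambda_1$ and $\sum|\mathcal Q_{\mathcal A}|\le d\Lambda_2$. By the Cauchy--Schwarz inequality,
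\[
d\,(q^2/2)^k\le\sum_{\mathcal A}|\mathcal A|\,|\mathcal Q_{\mathcal A}|\le(c_0q)^k\sum_{\mathcal A}\sqrt{|\mathcal A|\,|\mathcal Q_{\mathcal A}|}\le(c_0q)^k\,d\sqrt{\Lambda_1\Lambda_2}.
\]
So $\sqrt{\Lambda_1\Lambda_2}\ge(q/(2c_0))^k$. Finally, $\log d/k=q\log q$, and hence $L\le(cq)^k$.
\end{proof}

\end{document}
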